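\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\def\uu{\mathcal U}
\def\uuu{\overline{\mathcal U}}
\def\vv{\mathcal V}
\def\ee{\mathcal E}
\def\ff{\mathcal F}
\def\eps{\varepsilon}
\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Bases in which multiple expansions have full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A63, Secondary: 37B10, 11K55, 28A80}
\keywords{Expansions in non-integer bases, multiple expansions, entropy plateaus, Hausdorff dimension}

\begin{abstract}
Let $\uu_q^j$ be the set of numbers with exactly $j$ expansions in base $q$ over the digits $0,\ldots,M$. Zou, Lu and Komornik found countably many bases above the Komornik--Loreti constant for which $\dim\uu_q^j$ is the same for all finite $j$. They asked whether every base in their set $\vv\setminus\uu$ has this property.

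We show that above an explicit threshold every interval contains a continuum of such bases, even if $j=\aleph_0$ is included. For $M=1$ the threshold is $2\cos(\pi/7)$, and it is optimal. Nevertheless, these bases form a set of packing dimension zero.

We also answer the question in the negative for every $M\ne2$, and we determine all bases of $\vv\setminus\uu$ up to $1+2M/3$ that have the property.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $M$ be a positive integer and $1<q\le M+1$. A sequence $c=(c_i)$ of digits from $\set{0,\ldots,M}$ is called an \emph{expansion} in base $q$ of the number
\[
(c)_q:=\sum_{i=1}^\infty\frac{c_i}{q^i}.
\]
For $j=1,2,\ldots,\aleph_0$ let $\uu_q^j$ be the set of numbers with exactly $j$ expansions, and put $\uu_q:=\uu_q^1$. We write $\dim$ for the Hausdorff dimension, $\sigma$ for the shift, $\overline c:=(M-c_i)$ for the reflection, and $w^+$ for the word $w$ with its last digit increased by one. Sequences are ordered lexicographically.

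Let $\beta(q)$ be the largest expansion of $1$, and $\alpha(q)$ the largest one not ending with $0^\infty$. We set
\[
X_q:=\set{c:\ \overline{\alpha(q)}\le\sigma^nc\le\alpha(q)\text{ for all }n\ge0},
\]
\[
\uu:=\set{q:\ 1\in\uu_q},\qquad \vv:=\set{q:\ \alpha(q)\in X_q}.
\]
The set $\vv\supset\uu$ is closed and Lebesgue null, and $\vv\setminus\uu$ is countable. The least element of $\uu$ is the Komornik--Loreti constant $q_{KL}$, and $\dim\uu_q>0$ exactly when $q>q_{KL}$; see \cite{DK,DKL,KKL}.

A branching argument of Sidorov \cite{S} gives $\dim\uu_q^j\le\dim\uu_q$ for $j\le\aleph_0$, and $\dim\uu_q^j\le\dim\uu_q^2$ for finite $j\ge2$; see also \cite{BZ}. We study the cases of equality, that is, the sets
\[
\ee_j:=\set{q\in(q_{KL},M+1):\ \dim\uu_q^j=\dim\uu_q}
\qtq{and}
\ee:=\bigcap_{2\le j<\infty}\ee_j .
\]
Thus $\ee\subset\ee_j\subset\ee_2$ for every finite $j\ge2$.

Sidorov \cite{S} discovered that for $M=1$ the Tribonacci number belongs to $\ee$. Zou, Lu and Komornik \cite[Theorems 1.8 and 1.10]{ZLK} extended this as follows. If $q_0\in\uuu\setminus\uu$ satisfies a condition on its univoque graph, and $\beta(q_0)=w^+0^\infty$, then $\ee$ contains the bases given by
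\begin{equation}\label{11}
\beta(q)=w^+\,\overline w^{\,k}\,0^\infty,\qquad k=0,1,\ldots.
\end{equation}
These are algebraic integers in $\vv\setminus\uu$. They asked whether all bases of $\vv\setminus\uu$ above $q_{KL}$ belong to $\ee$. Later Baker and Zou \cite{BZ} proved that $\dim\uu_q^2\le\max\set{0,2\dim\uu_q-1}$ for almost every $q$, so that $\ee_2$ is a null set. Baker and Bender \cite{BB} found, for each finite $j\ge3$, explicit intervals on which $\dim\uu_q^j>0$.

Our main result shows that $\ee$ is much larger than the known examples suggest. Put
\[
q_D:=\begin{cases}
2\cos(\pi/7)\approx1.80194&\text{if }M=1,\\
(3+\sqrt5)/2&\text{if }M=2,\\
2+\sqrt2&\text{if }M=3,\\
\lfloor2M/3\rfloor+2&\text{if }M\ge4.
\end{cases}
\]

\begin{theorem}\label{t11}
Every non-empty open subinterval of $(q_D,M+1)$ contains a continuum of bases $q$ such that
\[
\dim\uu_q^j=\dim\uu_q\qtq{for all}j=2,3,\ldots,\aleph_0.
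\]
\end{theorem}

The next theorem limits the possible improvements.

\begin{theorem}\label{t12}\mbox{}
\begin{enumerate}[\upshape (i)]
\item $\ee_2$ has packing dimension zero, and hence Hausdorff dimension zero.
\item The closure of $\ee_2$ is Lebesgue null in $(q_{KL},q_D)$ if $M=1$ or $M=3$, and in $(q_{KL},1+2M/3)$ if $M\ge4$.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}[\upshape (i)]
\item The threshold $q_D$ is therefore optimal for $M=1$ and $M=3$, and it is within $1$ of the optimal one for every $M$.
\item Together with \cite{BZ} and the continuity of $\dim\uu_q$, Theorem \ref{t11} shows that for finite $j\ge2$ the function $q\mapsto\dim\uu_q^j$ is discontinuous at every point of $[q_D,M+1)$.
\end{enumerate}
\end{remark}

Behind these results is a criterion for membership in $\ee_j$. Let $\log\lambda(q)$ be the topological entropy of $X_q$, and let $p(q)$ be the smallest base $p$ with $\lambda(p)=\lambda(q)$. The \emph{transitive base} $q_T$ of \cite{ABBK} is defined by
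\[
\alpha(q_T)=(k+1)k^\infty\ \text{ if }M=2k,\qquad
\alpha(q_T)=(k+1)((k+1)k)^\infty\ \text{ if }M=2k+1.
\]
We have $q_{KL}<q_T\le q_D$, and $q_T=q_D$ for $M\le2$. If $M=2k+1\ge3$, we also need the base $q_E\in\uu$ with $\alpha(q_E)=(k+2)k^\infty$. For other $M$ the condition $q\ne q_E$ is void.

\begin{theorem}\label{t14}
Let $q\in(q_{KL},M+1)$ and $2\le j<\infty$. Consider the following property:
\begin{quote}
$(*)$ for every $\eps>0$ there is an $x\in\uu_q^j$ whose expansions all have a tail in $X_{p(q)}$ and coincide outside a set of indices of upper density at most $\eps$.
\end{quote}
\begin{enumerate}[\upshape (i)]
\item If $q\in\ee_j$ and $q\ne q_E$, then $(*)$ holds.
\item If $q>q_T$ and $q\notin\uu$, then $q\in\ee_j$ if and only if $(*)$ holds.
\end{enumerate}
\end{theorem}

Now we turn to the question of \cite{ZLK}.

\begin{theorem}\label{t15}
Let $q\in\vv\setminus\uu$, $q>q_{KL}$, and write $\beta(p(q))=w^+0^\infty$.
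\begin{enumerate}[\upshape (i)]
\item If $\beta(q)$ has the form \eqref{11}, then $q\in\ee$.
\item If it does not, and $q\le1+2M/3$, then $q\notin\ee_2$.
\end{enumerate}
\end{theorem}

Part (i) is a small extension of the theorems of \cite{ZLK}, and it uses their construction. The new point is the converse (ii).

\begin{theorem}\label{t16}
Define $q$ by $\beta(q)=w^+\,\overline w\ \overline{w^+}\,w^+\,0^\infty$, where either
\begin{enumerate}[\upshape (i)]
\item $M=1$ and $w=11(01)^r00(1100)^r$ with $r$ sufficiently large, or
\item $M\ge3$ and $w$ is a single digit $a$ with $M/2<a<M$.
\end{enumerate}
Then $q\in\vv\setminus\uu$, and $\dim\uu_q^j<\dim\uu_q$ for every finite $j\ge2$.
\end{theorem}

\begin{remark}
Several of our tools have predecessors. For homogeneous Cantor sets it is well known that the dimension of the intersection with a translate is governed by the frequency of zeros in the expansion of the translation; see \cite{BK} and its references. Simon and Xiao \cite{SX} use a lacunary translation to obtain a self-similar set with overlaps of full dimension. The measure of Section \ref{s3} is constructed as by Milnor and Thurston \cite{MT}, and the passage to a stationary process in Section \ref{s4} follows an idea of Furstenberg \cite{F}. Transversality was applied to $\uu_q^2$ in \cite{BZ}.
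\end{remark}

Section \ref{s2} recalls what we need about unique expansions. Sections \ref{s3} and \ref{s4} lead to Theorem \ref{t14}. After some preparation in Section \ref{s5}, the other theorems are proved in Sections \ref{s6}--\ref{s8}. Section \ref{s9} gives two examples and lists what remains open.

\section{A review of unique expansions and entropy plateaus}\label{s2}

From now on $q\in(q_{KL},M+1)$ and
\[
b=b(q):=\frac M{q-1}-1\in(0,1).
\]
The notation $(c)_q$ is used for all bounded real sequences, and words and sequences are added termwise. We call $(\sigma^nc)_q$ the $n$th \emph{remainder} of $c$. The elementary facts that follow may be found in \cite{DK,DKL}.

An expansion $c$ \emph{branches} at $n\ge1$ if $c_n<M$ and its $n$th remainder is $\ge1$, or if $c_n>0$ and this remainder is $\le b$. This happens exactly when another expansion of $(c)_q$ first differs from $c$ at the index $n$. Since $b<1$, there is then only one alternative digit. An expansion is unique if and only if it never branches. The remainders $x_n$ of a unique expansion $c$ satisfy
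\begin{equation}\label{21}
\begin{aligned}
&x_n<1\Longrightarrow x_{n+1}<1,\qquad &&x_n\ge1\Longrightarrow c_1\cdots c_n=M^n,\\
&x_n>b\Longrightarrow x_{n+1}>b,\qquad &&x_n\le b\Longrightarrow c_1\cdots c_n=0^n.
\end{aligned}
\end{equation}

The digits of $\alpha(q)$ are determined by the requirement that its remainders lie in $(0,1]$. The map $p\mapsto\alpha(p)$ is an increasing bijection from $(1,M+1]$ onto the sequences that do not end with $0^\infty$ and dominate all their shifts.

The subshift $X_q$ consists of the sequences whose remainders all lie in $[b,1]$. All but countably many of them are unique expansions, and every unique expansion other than $0^\infty$ and $M^\infty$ has a tail in $X_q$. If $p<q$, then the values in base $q$ of the sequences of $X_p$ form a compact subset of $(b,1)$. If $c<c'$ in $X_q$ first differ at the index $n$, then
\begin{equation}\label{22}
bq^{-n}\le(c')_q-(c)_q\le q^{1-n}.
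\end{equation}

A \emph{plateau} is a maximal non-degenerate interval in $(q_{KL},M+1)$ on which $\lambda$ is constant. In the next proposition, (i) is from \cite{KKL,AK}, (ii) is from \cite{ABBK} (see Theorems 1 and 2 there and the accompanying remarks), and (iii) is from \cite{DK,DKL,KKL}.

\begin{proposition}\label{p21}\mbox{}
\begin{enumerate}[\upshape (i)]
\item The function $\lambda$ is continuous and non-decreasing, $1<\lambda(q)<q$, and $\dim\uu_q=\log\lambda(q)/\log q$.
\item Every $q\notin\uu$ lies in a plateau. Each plateau $[p_L,p_R]$ has $p_L\in\uuu\setminus\uu$, $p_R\in\uu$ and
\[
\beta(p_L)=w^+0^\infty,\qquad\alpha(p_L)=w^\infty,\qquad\alpha(p_R)=w^+\,\overline w^{\,\infty}
\]
for some word $w$. No plateau contains $q_T$. If $p_L>q_T$, then $X_{p_L}$ is a transitive subshift of finite type.
\item If $q\in\vv\setminus\uu$, then $\alpha(q)$ has a shortest period $\alpha_1\cdots\alpha_N$, and $\beta(q)=\alpha_1\cdots\alpha_N^+0^\infty$. We have $q\in\uuu$ if and only if $\overline{\sigma^n\alpha(q)}<\alpha(q)$ for all $n\ge0$. If $q_0\in\uuu\setminus\uu$ and $\beta(q_0)=w^+0^\infty$, then the next two elements $q_1<q_2$ of $\vv$ lie outside $\uuu$, and
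\[
\beta(q_1)=w^+\,\overline w\,0^\infty,\qquad
\beta(q_2)=w^+\,\overline w\ \overline{w^+}\,w^+\,0^\infty,\qquad\lambda(q_2)=\lambda(q_0).
\]
\end{enumerate}
\end{proposition}

We use standard properties of subshifts of finite type from \cite{LM}.

\begin{lemma}\label{l22}\mbox{}
\begin{enumerate}[\upshape (i)]
\item If $q>q_T$ and $q\notin\uu$, then $X_{p(q)}$ is a mixing subshift of finite type containing $X_{q_T}$.
\item If $p\le q$ and $X_p$ is a transitive subshift of finite type, then $X_p\subset X_{p(q)}$.
\item If $M=2k+1\ge3$, then $[k+2,q_E]$ is a plateau, and $\lambda=2$ on it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $p(q)>q_T$ by Proposition \ref{p21} (ii), so it suffices to find coprime periods. If $M=2k$, then $k^\infty\in X_{p(q)}$. If $M=2k+1$, put $u=(k+1)k$. Since $\alpha(p(q))>(k+1)u^\infty$, both $u^\infty$ and $((k+1)u^n)^\infty$ belong to $X_{p(q)}$ for large $n$.

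(ii) Otherwise $X_{p(q)}\subsetneq X_p\subset X_q$. But a proper subshift of $X_p$ has smaller entropy.

(iii) We have $X_{k+2}=\set{k,k+1}^\infty$, and smaller bases give proper subshifts. Hence $k+2\notin\uu$ is the left endpoint of its plateau, with $w=k+1$.
\end{proof}

\begin{lemma}\label{l23}
Let $Y\subset X_q$ be a mixing subshift of finite type with entropy $\log\lambda(q)$. There is a constant $C$ such that for every $y\in Y$ and every set $F$ of indices of upper density at most $\eps\ge0$,
\[
\dim\set{(z)_q:\ z\in Y,\ z_i=y_i\text{ for all }i\in F}\ge\dim\uu_q-C\eps.
\]
\end{lemma}

\begin{proof}
Let $\ell$ bound the lengths of the forbidden words, and put $\lambda=\lambda(q)$. Add to $F$ all squares, and then the $\ell$ integers following each element. The upper density is now at most $(\ell+1)\eps$, and the complement of $F$ splits into finite intervals that can be filled independently.

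Each interval has at least one filling, given by $y$. By the Perron--Frobenius theorem there is a $C_1\ge1$ such that an interval of length $n$ has at least $\lambda^n/C_1$ fillings, of which at most $C_1\lambda^{n-i}$ share their first $i$ digits. Choose the fillings uniformly and independently. Then $z$ starts with a given word of length $n$ with probability at most $\lambda^{-n}(C_1^2\lambda)^{|F\cap[1,n]|}$. The lemma follows from \eqref{22} and the mass distribution principle.
\end{proof}

\section{Definition of a conformal measure}\label{s3}

Write $\lambda=\lambda(q)$ and $K:=\set{(c)_q:c\in X_q}$, and let $T:K\to K$ correspond to the shift. An \emph{$n$-cylinder} is the set of points of $K$ with given first $n$ digits. Let $L_n(I)$ be the number of $n$-cylinders that meet an interval $I$, and put $L_n:=L_n([b,1])$. By submultiplicativity, $L_n\ge\lambda^n$.

\begin{lemma}\label{l31}
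There is a non-atomic probability measure $\mu$ on $K$, invariant under $x\mapsto1+b-x$, such that
\begin{equation}\label{31}
\mu\left(\frac{k+I}q\right)=\frac{\mu(I)}\lambda
\end{equation}
whenever $k$ is a digit and both $I$ and $(k+I)/q$ are subintervals of $[b,1]$. Each $n$-cylinder has measure at most $\lambda^{-n}$, and each Borel subset of $K$ of positive measure has dimension $\dim\uu_q$.
\end{lemma}

\begin{proof}
For a closed interval $I$ let $\Lambda(I)$ be the limit of
\[
\sum_nL_n(I)s^n\Big/\sum_nL_ns^n
\]
as $s\uparrow1/\lambda$ along a fixed ultrafilter. The denominator tends to infinity, whereas $\sum s^n$ stays bounded. At most one $n$-cylinder meets both of two adjacent intervals, so $\Lambda$ is additive. It is symmetric, it vanishes on intervals missing $K$, and it satisfies \eqref{31} because $L_{n+1}((k+I)/q)=L_n(I)$.

If $I$ meets only one $n$-cylinder, then $L_{n+i}(I)\le L_i$, whence $\Lambda(I)\le\lambda^{-n}$. By \eqref{22}, $x\mapsto\Lambda([b,x])$ is therefore a continuous distribution function, and it defines $\mu$. The last assertion follows from the mass distribution principle.
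\end{proof}

Let $K^*$ be the support of $\mu$, and put $a^*:=\max K^*$ and $b^*:=\min K^*$. By \eqref{31} we have $TK^*\subset K^*$. The function $\psi(x):=\mu([b,x])-1/2$ satisfies
\begin{equation}\label{32}
\psi(Tx)=\lambda\psi(x)+\frac M2-c_1\qtq{for}x=(c)_q,\ c\in X_q.
\end{equation}
Indeed, by \eqref{31} the function $\lambda\psi(x)-k-\psi(qx-k)$ is constant on $B_k:=[b,1]\cap[(k+b)/q,(k+1)/q]$. Consecutive non-empty sets $B_k$ give the same constant, because the interval between them misses $K$ and $\psi(1)-\psi(b)=1$. By symmetry this constant is $-M/2$.

By a \emph{gap} we mean a bounded component of the complement of $K^*$.

\begin{lemma}\label{l32}
For every gap $(x,x')$ there is an $n\ge1$ such that $x'-x=(1+b^*-a^*)q^{-n}$ and $T^nx=a^*$.
\end{lemma}

\begin{proof}
Let $n$ be the first index at which the digits of $x$ and $x'$ differ. Since $\psi(x)=\psi(x')$ and $|\psi|\le1/2$, \eqref{32} shows that these digits are consecutive, that $\psi(T^nx)=1/2$ and that $\psi(T^nx')=-1/2$. Both images lie in $K^*$, so $T^nx=a^*$ and $T^nx'=b^*$.
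\end{proof}

The inequality $\lambda^m\ge2$ in the next proof, and its case of equality, have a counterpart for plateaus in \cite{ABK}.

\begin{lemma}\label{l33}
If $q\ne q_E$, then there are constants $C$ and $1<\lambda_0<\lambda$ such that $L_n(I)\le C\lambda_0^n$ for all $n$ and all intervals $I$ with $\mu(I)=0$.
\end{lemma}

\begin{proof}
Let $x=(c)_q\in I$ with $c\in X_q$, and put $\psi_n:=\psi(T^nx)$. Then $\psi_0$ depends only on $I$. By \eqref{32}, $\psi_{n-1}$ determines $c_n$ and $\psi_n$, except that there are two possibilities when $|\psi_n|=1/2$. Moreover $|\psi_n|=g(|\psi_{n-1}|)$, where
\[
g(t):=\|\lambda t+M/2\|
\]
and $\|\cdot\|$ is the distance to the nearest integer. If $1/2$ is not periodic under $g$, then $L_n(I)\le2$. If it has least period $m$, then $L_n(I)\le2^{1+n/m}$, and we are done when $\lambda^m>2$.

We claim that always $\lambda^m\ge2$. The point $0$ and the orbit of $1/2$ cut $[0,1/2]$ into at most $m$ intervals. On each of them, every monotone piece of $g$ covers a union of such intervals. The resulting non-negative integer matrix has the vector of lengths as a positive eigenvector, so its spectral radius is $\lambda$. Take an irreducible component with spectral radius $\lambda$. It has a vertex with at least two outgoing edges, and this vertex can be reached from any other in at most $m-1$ steps. So at least two paths of length $m$ start from each vertex, which proves the claim.

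Suppose that $\lambda^m=2$. Following the orbit of $1/2$ we find integers $k_i$ with
\[
\lambda^m-\sum_{i=1}^m(2k_i-M)\lambda^{m-i}-1=0.
\]
As $t^m-2$ is irreducible, $2k_m-M=1$ and $2k_i=M$ for $i<m$. Hence $M=2k+1$ is odd, $m=1$ and $\lambda=2$. Since $\lambda<q$, we have $M\ge3$, and Lemma \ref{l22} (iii) gives $q<q_E$. Thus some word $(k+2)k^l$ does not occur in $X_q$.

Now once $|\psi_n|=1/2$, it stays so, and the later digits are determined by the signs of the $\psi_n$. These signs never show a plus followed by $l+1$ minuses, since this would produce $(k+2)k^l$. The number of such sign sequences grows at a rate less than $2$.
\end{proof}

\section{Proof of Theorem \ref{t14}}\label{s4}

In this section $q\ne q_E$. Let $\Omega$ be the space of two-sided sequences of couples of digits $\xi_i=(c_i,c_i')$. On $\Omega$ put
\[
x_n:=(c_{n+1}c_{n+2}\cdots)_q,\qquad y_n:=(c'_{n+1}c'_{n+2}\cdots)_q,\qquad t_n:=x_n-y_n.
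\]
Let $\ff_n$ be the $\sigma$-algebra generated by $t_n$ and the $\xi_i$ with $i\le n$. Since $t_n=qt_{n-1}-c_n+c_n'$, it is also generated by $\ff_{n-1}$ and $\xi_n$. For a shift-invariant probability measure $\nu$ let $H(\nu)$ be the conditional entropy of $\xi_1$ given $\ff_0$.

\begin{lemma}\label{l41}
Assume that $H(\nu)\ge\log\lambda$, and that almost surely $x_n,y_n\in[b,1]$ for all $n$. Then $c=c'$ almost surely, and $a^*$ is in the support of the law of $x_0$.
\end{lemma}

\begin{proof}
Let $I_n$ be the set of $z$ such that
\[
x_i+q^{i-n}(z-x_n)\in[b,1]\qtq{and}y_i+q^{i-n}(z-x_n)\in[b,1]\qtq{for all}i\le n.
\]
This is a closed subinterval of $[b,1]$ containing $x_n$. It is $\ff_n$-measurable, because $x_i-q^{i-n}x_n$ and $t_i$ are. The intervals
\[
I_0(k,k'):=\set{z\in I_0:\ qz-k\in[b,1],\ q(z-t_0)-k'\in[b,1]}
\]
are pairwise disjoint, and $I_0(\xi_1)=(c_1+I_1)/q$. By \eqref{31},
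\begin{equation}\label{41}
\mu(I_0(\xi_1))=\mu(I_1)/\lambda.
\end{equation}
In particular $\mu(I_0)=0$ implies $\mu(I_1)=0$. So the event $\mathcal N:=\set{\mu(I_0)=0}\in\ff_0$ is invariant up to a null set.

\emph{First step: the conditional laws.} Put $\iota:=-\log\nu(\xi_1\mid\ff_0)$, so that $H(\nu)=\int\iota\,d\nu$. On $\mathcal N$, given $\ff_0$, the word $c_1\cdots c_n$ takes at most $C\lambda_0^n$ values by Lemma \ref{l33}. Each of them confines $y_0$ to an interval of length $q^{-n}$, which by \eqref{22} leaves at most $1+1/b$ values for $c'_1\cdots c'_n$. The chain rule and stationarity give, as $n\to\infty$,
\[
\int_{\mathcal N}\iota\,d\nu\le\nu(\mathcal N)\log\lambda_0.
\]

Outside $\mathcal N$ the numbers $\rho(k,k'):=\mu(I_0(k,k'))/\mu(I_0)$ have sum at most $1$. With $f:=\log\mu(I_0)$, Gibbs' inequality and \eqref{41} yield
\[
\int_{\mathcal N^c}\iota\,d\nu\le-\int_{\mathcal N^c}\log\rho(\xi_1)\,d\nu
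=\int_{\mathcal N^c}(\log\lambda+f-f\circ\sigma)\,d\nu\le\nu(\mathcal N^c)\log\lambda.
\]
For the last inequality put $f_R:=\max\set{f,-R}$. The functions $f_R-f_R\circ\sigma\ge-\log\lambda$ have integral zero over $\mathcal N^c$, and Fatou's lemma applies.

Since $H(\nu)\ge\log\lambda$, we conclude that $\nu(\mathcal N)=0$ and that Gibbs' inequality is an equality. Thus $\rho$ is the conditional law of $\xi_1$. By iteration,
\[
\nu(\xi_1\cdots\xi_n\mid\ff_0)=\frac{\mu(I_n)}{\lambda^n\mu(I_0)}=\frac{\mu(I')}{\mu(I_0)},
\qquad I':=x_0+q^{-n}(I_n-x_n).
\]
Given $\ff_0$, the intervals $I'\subset I_0$ belonging to different words are disjoint and have length at most $q^{-n}$. Letting $n\to\infty$, we see that the conditional law of $x_0$ is the normalized restriction of $\mu$ to $I_0$. Exchanging $c$ and $c'$, the conditional law of $y_0=x_0-t_0$ is the normalized restriction of $\mu$ to $I_0-t_0$.

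\emph{Second step: comparison of the gaps.} It follows that $K^*$ and $K^*+t_0$ have the same intersection with the interior of $I_0$. This intersection is infinite and contains no interval. Hence it contains both endpoints of some gap $(\zeta,\zeta')$, and $(\zeta-t_0,\zeta'-t_0)$ is also a gap. They have the same length, so Lemma \ref{l32} gives an $n$ with $T^n\zeta=T^n(\zeta-t_0)=a^*$. If $x_0$ is close to $\zeta$, then \eqref{22} shows that
\[
x_n=y_n=a^*+q^n(x_0-\zeta).
\]

For $\delta>0$ let $G_\delta$ be the event that $t_n=0$ and $|x_n-a^*|<\delta$ for some $n\ge1$. We have shown that $\nu(G_\delta\mid\ff_0)>0$ almost surely. By \eqref{22}, $t_0=0$ implies $t_n=0$, and by stationarity these two events coincide almost surely. So $G_\delta$ is contained, up to a null set, in the $\ff_0$-measurable event $\set{t_0=0}$. This event must therefore have probability one. Both assertions now follow from \eqref{22} and stationarity.
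\end{proof}

\begin{lemma}\label{l42}
The sequence of $X_q$ with value $a^*$ is $\alpha(p(q))$. Consequently, the sequences of all points of $K^*$ belong to $X_{p(q)}$.
\end{lemma}

\begin{proof}
The sequences of the points of $K^*$ form a subshift $X^*$, invariant under reflection. Its largest element dominates its own shifts, so it equals $\alpha(p)$ for some $p\le q$, and $X^*\subset X_p$. By Lemma \ref{l31}, $X^*$ has at least $\lambda^n$ words of length $n$. Hence $p\ge p(q)$.

Now apply Lemma \ref{l41} with $c'=c$, where $c$ is distributed according to the two-sided extension of a measure of maximal entropy of $X_{p(q)}$. We obtain $\alpha(p)\in X_{p(q)}$, so that $p\le p(q)$.
\end{proof}

The following proposition implies Theorem \ref{t14} (i).

\begin{proposition}\label{p43}
Let $\eps>0$ and $2\le j<\infty$. Outside a set of dimension less than $\dim\uu_q$, every $x\in\uu_q^j$ has the following properties:
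\begin{enumerate}[\upshape (a)]
\item its expansions coincide outside a set of upper density at most $\eps$;
\item each of them has a tail in $X_q$, and all such tails belong to $X_{p(q)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta:=\eps/j^2$. Let $P_n(t)$ be the set of couples $(c_1\cdots c_n,c'_1\cdots c'_n)$ that differ in at least $\eta n$ places and come from sequences $c,c'\in X_q$ with $(c)_q-(c')_q=t$. We claim that
\begin{equation}\label{42}
\sup_t|P_n(t)|=O(\lambda_1^n)\qtq{for some}1<\lambda_1<\lambda.
\end{equation}

Otherwise there are sets $P_n=P_n(t^{(n)})$ with $\liminf\frac1n\log|P_n|\ge\log\lambda$ along a subsequence. Choose one couple $(c,c')$ for each element of $P_n$, and extend it by zeros to the left. Let $\omega_n$ be the uniform measure on these points of $\Omega$, and let $\nu$ be a weak limit point of $\nu_n:=\frac1n\sum_{i=0}^{n-1}\sigma^i\omega_n$. Then $\nu$ is invariant, $\nu(c_1\ne c'_1)\ge\eta$, and almost surely $x_i,y_i\in[b,1]$ for all $i$.

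We have $H(\nu)=\inf\int-\log f_{\xi_1}\,d\nu$, where $(f_\xi)$ runs over the positive probability vectors that depend continuously on $t_0$ and on finitely many $\xi_i$ with $i\le0$. On the support of $\omega_n$, the vector $f\circ\sigma^i$ is a function of $\xi_1,\ldots,\xi_i$. So the products $\prod_{i=0}^{n-1}f_{\xi_1}\circ\sigma^i$ have sum at most one over this support, and Jensen's inequality gives
\[
\int-\log f_{\xi_1}\,d\nu_n\ge\frac1n\log|P_n|.
\]
Hence $H(\nu)\ge\log\lambda$, contradicting Lemma \ref{l41}. This proves \eqref{42}.

For all but countably many $x\in\uu_q^j$, the expansions of $x$ have tails in $X_q$ from some index on. There are countably many possibilities for this index and the preceding digits, and they determine the differences between the values of the tails. If (a) fails, then two of these tails start with an element of $P_n(t)$ for infinitely many $n$. By \eqref{42}, such numbers $x$ form a set of dimension at most $\log\lambda_1/\log q$.

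Finally, $K\setminus K^*$ is covered by countably many intervals of $\mu$-measure zero, so its dimension is at most $\log\lambda_0/\log q$ by Lemma \ref{l33}. By Lemma \ref{l42}, the remaining numbers for which (b) fails lie in countably many affine images of this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t14} (ii)]
It remains to prove that $(*)$ is sufficient. By Lemma \ref{l22}, $Y:=X_{p(q)}$ is a mixing subshift of finite type. Let $\ell$ bound the lengths of its forbidden words. Take $x$ as in $(*)$, with expansions $c^1,\ldots,c^j$. Choose $n_0$ such that their prefixes of length $n_0$ are distinct and $\sigma^{n_0}c^i\in Y$ for all $i$. Let $F$ be the set of indices at which these tails do not all agree.

Let $z\in Y$ agree with $\sigma^{n_0}c^1$ on the $\ell$-neighbourhood of $F$ and on the first $n_1$ indices. The sequences
\[
\tilde c^{\,i}:=c^i+0^{n_0}(z-\sigma^{n_0}c^1),\qquad i=1,\ldots,j,
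\]
are distinct expansions of one number $\tilde x$, and $\sigma^{n_0}\tilde c^{\,i}\in Y$. Apart from countably many $z$, they do not branch after $n_0$.

The absence of branching at a given index is an open condition. So if $n_1$ is large enough, then $\tilde c^{\,i}$ branches at $n\le n_0$ only if $c^i$ does, and in that case the alternative digit is taken by some $\tilde c^{\,i'}$. Hence $\tilde x\in\uu_q^j$. Lemma \ref{l23} gives $\dim\uu_q^j\ge\dim\uu_q-C\eps$, and we let $\eps\to0$.
\end{proof}

\section{Preparation of the remaining proofs}\label{s5}

A \emph{pair} in base $q$ is a couple $(c,c')$ of unique expansions with $(c)_q-(c')_q=1$. We denote their remainders by $x_n$ and $y_n$, and we put
\[
d:=c-c',\qquad t_n:=x_n-y_n,\qtq{so that}t_0=1,\quad t_n=qt_{n-1}-d_n.
\]
Since $x_0\ge1$ and $y_0\le b$, \eqref{21} gives $x_n>b$ and $y_n<1$ for all $n$. The \emph{reflected pair} $(\overline{c'},\overline c)$ has the same sequence $d$.

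We speak of an \emph{$\eps$-pair} if $\set{n:d_n\ne0}$ has upper density at most $\eps$, and both $c$ and $c'$ have property (b) of Proposition \ref{p43}.

\begin{lemma}\label{l51}
If $q\in\ee_2$, $q\ne q_E$ and $\eps>0$, then the values $(c)_q$ of the $\eps$-pairs form a set of dimension $\dim\uu_q$.
\end{lemma}

\begin{proof}
The expansions of any $x\in\uu_q^2$ have the form $uc$ and $u^+c'$, with a word $u$ and a pair $(c,c')$. Apply Proposition \ref{p43}.
\end{proof}

\begin{lemma}\label{l52}
For a pair in base $q$, the function $f(p):=(d)_p$ satisfies
\[
-qf'(q)\ge\frac{(q-2)^2+M-1}{(q-1)^2}>0.
\]
\end{lemma}

\begin{proof}
Since $t_0=1$ and $t_n>b-1$,
\[
-qf'(q)=\sum_{i\ge1}\frac{id_i}{q^i}=\sum_{n\ge0}\frac{t_n}{q^n}\ge1-\frac{1-b}{q-1}=\frac{(q-2)^2+M-1}{(q-1)^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l53}
Let $q<M+1-b$, and consider a pair in which both sequences have tails in $X_q$. After a possible reflection, $\sigma c\in X_q$, and there is a $k\ge1$ such that
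\[
c_n=d_n=\alpha_n(q)\ \text{ for }n<k\qtq{and}|t_n|<1-b\ \text{ for }n\ge k.
\]
\end{lemma}

\begin{proof}
If $x_1\ge1$ and $y_1\le b$, then $d_1=M$ by \eqref{21}, and $q-M=t_1\ge1-b$, which is excluded. After a reflection we may therefore assume that $x_1<1$. Then $x_n\in(b,1)$ for all $n\ge1$. Let $k$ be the first index with $y_k>b$. For $1\le n<k$ we have $c'_n=0$ and $0<t_n<1$, so that $d_n=\alpha_n(q)$. For $n\ge k$ both remainders lie in $(b,1)$.
\end{proof}

For $M=1$ let $Z:=\set{01,10}^\infty$. A \emph{double} of a sequence $c$ is an index $i$ with $c_i=c_{i+1}$.

\begin{lemma}\label{l54}
Let $M=1$ and $q<q_T$.
\begin{enumerate}[\upshape (i)]
\item All doubles of a sequence of $X_q$ have the same parity.
\item If $q\in\ee_2$, then for every $\eps>0$ there is an $\eps$-pair of the form
\[
c=1^lz,\quad c'=0^kz',\qquad z,z'\in Z,\quad1\le l\le k,\quad l\equiv k\pmod2.
\]
\end{enumerate}
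\end{lemma}

\begin{proof}
(i) Two consecutive doubles at odd distance produce a word $1(10)^i11$ or its reflection. This is impossible because $\alpha(q)<1(10)^\infty$.

(ii) In an $\eps$-pair, $c$ consists of at least one digit $1$ followed by a sequence of $X_q$. By (i), $c=1^lz$ with $z\in Z$, and $l\ge1$ because $((10)^\infty)_q<1$. Likewise $c'=0^kz'$, and after a reflection $l\le k$.

If $k-l$ is odd, then $d_i\ne0$ or $d_{i+1}\ne0$ for every double $i>k$ of $c$ or $c'$. So the doubles of each sequence have upper density at most $\eps$. A sequence is determined by its first digit and its doubles. Hence the values of such sequences form a set whose dimension tends to zero with $\eps$. For small $\eps$, Lemma \ref{l51} thus provides an $\eps$-pair with $k-l$ even.
\end{proof}

\section{Proof of Theorem \ref{t11}}\label{s6}

Since $\vv$ is closed and null, it suffices to work in an arbitrarily small neighbourhood of a base $\hat q\in(q_D,M+1)\setminus\vv$. This base is interior to its plateau. Put $Y:=X_{p(\hat q)}$. A finite or infinite word is called \emph{admissible} if all its finite subwords occur in $Y$.

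First we find one branching, together with a local change of digits that removes it.

\begin{lemma}\label{l61}
There exist words $u=M^{r-1}g$ and $v$ of the same length $r\ge1$, sequences $z,z'\in Y$, a digit $k<M$ and a left-infinite word $W$ such that
\begin{enumerate}[\upshape (i)]
\item $(uz,0^rz')$ is a pair in base $\hat q$;
\item $Wkvz$ and $W(k+1)$ are admissible;
\item $\cdots00(u-v)00\cdots$ is a difference of two admissible two-sided sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=\hat q$. We will have $u_i\ge v_i$ for all $i$. By (ii), all remainders of $uz$ then exceed $b$, so that $uz$ does not branch, and neither does $0^rz'$. For (i) it thus suffices to check that $(uz)_q-(0^rz')_q=1$.

We use the following consequence of the greedy algorithm. If the distances between consecutive elements of a finite set $\Gamma$ are at most $(\max\Gamma-\min\Gamma)/(q-1)$, then the sequences over $\Gamma$ take all values in $[\min\Gamma,\max\Gamma]/(q-1)$. We also put $\tau_0:=1$ and $\tau_n:=q\tau_{n-1}-M$; this sequence decreases to $-\infty$.

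\emph{The case $M=1$.} Let $r\ge2$ be the last index with $\tau_r\ge0$. Then $\tau_r<1/q$. We have $Z\cup0Z\subset X_{q_T}\subset Y$. For $z\in Z$ and $z'\in0Z$, the differences $(z)_q-(z')_q$ are exactly the numbers
\[
(q-1)\sum_{n\ge2}\eta_nq^{-n},\qquad\eta_n\in\set{0,1},
\]
and these fill $[0,1/q]$. Choose $z,z'$ with difference $\tau_r$, and put
\[
u=1^r,\qquad v=101^{r-2},\qquad k=0,\qquad W=\cdots0101.
\]
A word whose doubles all have the same parity is admissible. This applies to $W1$, and to $W0vz$ if $r=2$. If $r\ge3$, then $q\ge p$ where $\beta(p)=1^r0^\infty$. By Lemma \ref{l22} (ii), all words avoiding $0^r$ and $1^r$ are then admissible, and $W0vz$ is one of them. For (iii) take $W1(01)^\infty$ and $W0(01)^\infty$.

\emph{The case $M=2$.} Let $r\ge1$ be the last index with $\tau_r\ge0$. Then $\tau_r<2/q$. For any binary digits $s_0,s_1,\ldots$ the sequence $(1+s_i-s_{i-1})$ belongs to $X_{q_T}\subset Y$, and its value is
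\[
\frac1{q-1}-\frac{s_0}q+\frac{q-1}q(s_1s_2\cdots)_q.
\]
Since $q<3$, the differences of these values fill $[-2/q,2/q]$. Choose $z,z'$ of this form with difference $\tau_r$, and put $u=2^r$, $v=1^r$, $k=1$, $W=\cdots111$. Then (ii) is clear, and so is (iii) if $r=1$. If $r\ge2$, then Lemma \ref{l22} (ii) with $\beta(p)=220^\infty$ shows that all words avoiding $00$ and $22$ are admissible. For (iii) take the words $2121\cdots$ and $1010\cdots$ of length $r$, surrounded by digits $1$.

\emph{The case $M\ge3$.} The base $q\notin\vv$ is not an integer. Define the integer $a$ by $a+1<q<a+2$, and put $e:=M-a\ge1$. Then $a\ge2e$, and $a\ge2e+1$ if $M\ge4$. By Lemma \ref{l22} (ii), $G:=X_{a+1}=\set{e,\ldots,a}^\infty\subset Y$. We claim that the differences $(z)_q-(z')_q$ with $z\in G$ and $z'\in Y$ cover $[-1/2,1/2]$.

If $M\ge4$, this holds already with $z'\in G$, because $2(a-e)\ge a+1>q-1$. If $M=3$, then $q>q_E$, so by Lemma \ref{l22} (iii) the sequences $z'=(2-2s_{i-1}+s_i)\in X_{q_E}$ with binary $s_i$ belong to $Y$. For them,
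\[
(z)_q-(z')_q=\frac{2s_0}q-\sum_{i\ge1}\frac{(2-z_i)+(1-2/q)s_i}{q^i}.
\]
The numerators range freely over $\set{0,\,1-2/q,\,1,\,2-2/q}$, so the sums fill $[0,2/q]$. This proves the claim.

Let $r$ be the first index with $\tau_r\le1/2$. Choose an integer $g\le M$ with $|q\tau_{r-1}-g|\le1/2$, and then $z\in G$ and $z'\in Y$ with difference $q\tau_{r-1}-g$. We have $g>(q-1)/2>e$. Put $v_i:=\min\set{u_i,a}$, $k=e$ and $W=\cdots eee$. Then (ii) is clear, and (iii) holds because $0\le u_i-v_i\le e\le a-e$.
\end{proof}

Fix a word $o$, longer than the forbidden words of $Y$, with $o^\infty\in Y$. Call a word \emph{framed} if it begins and ends with $o$. Concatenations of admissible framed words are admissible.

Since $Y$ is mixing, for every large $R$ there are admissible words $A,B,B'$ of length $2R$ as follows. The word $A$ begins with $o$ and ends with the last $R$ digits of $W$. The words $B$ and $B'$ begin with the first $R$ digits of $z$ and $z'$, respectively, and end with $o$. We form three framed words of length $L:=4R+r+1$:
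\[
P:=A\,k\,u\,B,\qquad P':=A\,(k+1)\,0^r\,B',\qquad\tilde P:=A\,k\,v\,B.
\]
The word $\tilde P$ is admissible. By Lemma \ref{l61} (iii) and mixing, there are also admissible framed words $E,\tilde E$ of length $L$ with
\[
\tilde E-E=\tilde P-P=:D.
\]
Here $D\ne0^L$, because $(vz)_{\hat q}<1\le(uz)_{\hat q}$. We call $ku$ and $(k+1)0^r$ the \emph{cores} of $P$ and $P'$, and we say that the first digit of a core is \emph{marked}.

\begin{lemma}\label{l62}
If $q$ is close enough to $\hat q$ and $R$ is large enough, then an infinite concatenation of copies of $P$, $P'$ and admissible framed words can branch in base $q$ only at marked digits.
\end{lemma}

\begin{proof}
Take an unmarked digit and consider the next $R$ digits. As $q\to\hat q$ and $R\to\infty$, the remainder is uniformly close to the value in base $\hat q$ of any sequence starting with these digits. There are three cases.

If these digits meet no core, then they form an admissible word. The values of $Y$ in base $\hat q$ lie in a compact subinterval of $(b(\hat q),1)$, so there is no branching.

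If they contain a marked digit, then they start $W'kuz$ or $W'(k+1)0^rz'$ for some suffix $W'$ of $W$. Choose $z''$ such that $W(k+1)z''$ is admissible. Then
\[
(W'kvz)_{\hat q}<(W'kuz)_{\hat q}=(W'(k+1)0^rz')_{\hat q}<(W'(k+1)z'')_{\hat q}.
\]
The outer sequences belong to $Y$, so the middle value lies in the same compact interval.

Otherwise our digit is among the first $r-1$ digits of $u$ or $0^r$, so it equals $M$ or $0$. The absence of branching is then one of finitely many strict inequalities, which hold in base $\hat q$ by Lemma \ref{l61} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}]
\emph{Choice of the bases.} Fix a closed interval $J$ around $\hat q$, interior to the plateau and small enough for Lemma \ref{l62}. By Lemma \ref{l52} we may assume that $1-(uz)_q+(0^rz')_q$ has opposite signs at its endpoints. Let
\[
S=\set{2^{i'}-2^i:\ i'>i\ge1}\cup S',
\]
where $S'$ is an arbitrary set of powers of $3$. Put $\delta_S:=(P'-P)D_1D_2\cdots$, where $D_n:=D$ if $n\in S$, and $D_n:=0^L$ otherwise. Uniformly in $S$ and $q\in J$,
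\[
q^{2R+1}(\delta_S)_q=1-(uz)_q+(0^rz')_q+O(q^{-R}).
\]
We fix a large $R$. Then for every $S$ there is a $q_S\in J$ with $(\delta_S)_{q_S}=0$.

Different sets $S$ give different bases. Indeed, a common zero $q$ would satisfy $(D0^\infty)_q\sum\eta_nq^{-nL}=0$ with $\eta_n\in\set{0,\pm1}$ not all zero. The first factor equals $(\tilde Eo^\infty)_q-(Eo^\infty)_q$, which is non-zero by \eqref{22}. The second is non-zero because $q^L>2$. So we have a continuum of bases.

\emph{Choice of the numbers.} Fix $q=q_S$ and $j\in\set{2,3,\ldots,\aleph_0}$. Divide the indices into consecutive \emph{slots} of length $L$, numbered $1,2,\ldots$. The set
\[
F:=\set{2^i+n:\ i\ge1,\ n\in S\cup\set0}
\]
has $O(\log^3N)$ elements up to $N$. Consider the sequences $\tilde s\in Y$ such that
\begin{itemize}
\item the slots $2^i$ with $1\le i<j$ contain $\tilde P$;
\item the other slots of $F$ contain $E$;
\item each maximal run of remaining slots contains a framed word.
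\end{itemize}
Such sequences exist by mixing, and these conditions prescribe the digits on a set of density zero. By Lemma \ref{l23} their values form a set of dimension $\dim\uu_q$. Let $s$ be obtained from $\tilde s$ by replacing $\tilde P$ with $P$ in the slots $2^i$, $1\le i<j$. This translates all values by the same amount, so it remains to show that $x:=(s)_q\in\uu_q^j$.

For $1\le i<j$ put
\[
s^i:=s+0^{(2^i-1)L}\delta_S.
\]
This changes $P$ to $P'$ in the slot $2^i$. In the slots $2^i+n$ with $n\in S$ it changes $E$ to $\tilde E$ and $P$ to $\tilde P$. So $s^i$ is an expansion of $x$ that leaves $s$ at the $i$th marked digit. By the definition of $S$, every later copy of $P$ has become $\tilde P$. Hence, by Lemma \ref{l62}, $s^i$ never branches again.

By the same lemma, any expansion of $x$ other than $s$ leaves $s$ at a marked digit. It takes the only alternative digit there, and so it equals the corresponding $s^i$. Thus $x$ has exactly $j$ expansions.
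\end{proof}

\section{Proof of Theorem \ref{t12}}\label{s7}

\begin{lemma}\label{l71}
Let $J=[p_1,p_2]\subset(q_{KL},M+1)$, and let $\mathcal D$ be a set of sequences with $O(\gamma^n)$ prefixes of length $n$, where $\gamma>1$. The bases $q\in J$ that have a pair with $d\in\mathcal D$ form a set of upper box dimension at most $\log\gamma/\log p_1$.
\end{lemma}

\begin{proof}
Let $q,\tilde q\in J$ have pairs whose sequences $d,\tilde d$ share their first $n$ terms, and put $f(p):=(d)_p$. Then $f(\tilde q)-f(q)=O(p_1^{-n})$. By Lemma \ref{l52}, $f'(q)\le-\kappa$, and $|f''|\le C$ on $J$, with positive constants depending only on $J$. So either $|q-\tilde q|\ge\kappa/C$ or $|q-\tilde q|=O(p_1^{-n})$. The bases belonging to one prefix are thus covered by a bounded number of intervals of length $p_1^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t12}]
(i) Fix $J$ and $\eps>0$. Let $\mathcal D_m$ consist of the sequences over $\set{-M,\ldots,M}$ with at most $2\eps n+m$ non-zero terms among the first $n$, for all $n$. It has $O(\gamma^n)$ prefixes of length $n$, where $\gamma=\gamma(\eps)\to1$ as $\eps\to0$. By Lemma \ref{l51}, every $q\in\ee_2\setminus\set{q_E}$ has a pair with $d$ in some $\mathcal D_m$. Hence $\ee_2\cap J$ has packing dimension at most $\log\gamma/\log p_1$, and we let $\eps\to0$.

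(ii) It suffices to show that, with finitely many exceptions, each base in the stated ranges has a neighbourhood $J$ in which $\ee_2$ has upper box dimension less than one. We apply Lemma \ref{l71} to the sequences $d$ of suitable $\eps$-pairs.

If $M=1$, we take the pairs of Lemma \ref{l54}. Then $d$ consists of $1^l$, followed by finitely many blocks $(0,1)$ or $(1,0)$, and then by blocks $(0,0)$ or $\pm(1,-1)$. This gives $O(n^23^{n/2})$ prefixes, and $\sqrt3<q_{KL}\approx1.787$.

If $M=3$ and $J\subset(3,q_E)$, then $X_{p(q)}=\set{1,2}^\infty$ for $q\in J$. By \eqref{21}, each of $c$ and $c'$ consists of a constant word, one more digit, and a sequence over $\set{1,2}$. This gives $O(n^23^n)$ prefixes of $d$, and $3<p_1$.

Finally let $M\ge3$ and $\hat q<1+2M/3$. Then $b(\hat q)>1/2$, so we may fix $\rho$ with $1-b(\hat q)<\rho<1/2$. Let $\mathcal S$ be the set of sequences over $\set{-M,\ldots,M}$ whose remainders in base $\hat q$ all lie in $[-\rho,\rho]$. The values of two such sequences are at most $\hat q^{-n}$ apart if their first $n$ terms agree, and at least $(1-2\rho)\hat q^{-n}$ apart otherwise. The set of values is therefore porous, so its upper box dimension is less than one. Hence $\mathcal S$ has $O(\gamma_0^n)$ prefixes with some $\gamma_0<\hat q$.

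Let $J$ be a small neighbourhood of $\hat q$. By Lemma \ref{l53}, for $q\in J$ the sequence $d$ consists, apart from at most two terms, of a word of $X_{p_2}$ followed by a sequence of $\mathcal S$. Lemma \ref{l71} thus applies with any $\gamma>\max\set{\lambda(p_2),\gamma_0}$. By Proposition \ref{p21} (i), this maximum is less than $p_1$ if $J$ is small.
\end{proof}

\section{Proofs of Theorems \ref{t15} and \ref{t16}}\label{s8}

In this section $q\in\vv\setminus\uu$, so that $q\ne q_E$. We write $\alpha=\alpha(q)$, we denote its least period by $N$, and we put $a_n:=(\sigma^n\alpha)_q\in[b,1]$.

\begin{proof}[Proof of Theorem \ref{t15}]
(i) By \cite[Corollary 9.2 and Lemma 9.5]{ZLK}, if $p\in\vv\setminus\uu$, $\beta(p)=w^+0^\infty$ and $q$ is given by \eqref{11}, then
\[
\dim\uu_q^j\ge\dim\set{(c)_q:\ c\in X_p,\ c\text{ starts with }\overline w}
\]
for every finite $j$. Take $p=p(q)$. By Lemma \ref{l42} and symmetry, $b^*=(\overline w^{\,\infty})_q$, and the set on the right contains a neighbourhood of $b^*$ in $K^*$. It has positive $\mu$-measure, and hence dimension $\dim\uu_q$ by Lemma \ref{l31}.

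(ii) The inequality $q_{KL}<1+2M/3$ requires $M\ge3$. So $q\le M$ and $b\ge1/2$. Assume that $q\in\ee_2$, and apply Lemma \ref{l53} to an $\eps$-pair with $\eps<1/N$. We claim that
\[
t_{k+n}=a_{k+n}-a_n\qtq{for all}n\ge0.
\]
The two sides differ by an integer for $n=0$, and also for $n+1$ if they are equal for $n$. The left side lies in $(-1/2,1/2)$ and the right side in $[-1/2,1/2]$, so the claim follows by induction.

Consequently $\sigma^kd=\sigma^k\alpha-\alpha$. This sequence has period $N$, so it vanishes by the choice of $\eps$, and $N$ divides $k$. Thus $c$ starts with $\alpha_1\cdots\alpha_{N-1}$, while $\sigma c\in X_{p(q)}$.

If $q=p(q)$, then $\beta(q)$ has the form \eqref{11}. Otherwise Proposition \ref{p21} (ii) gives
\[
w^+0^\infty<\alpha<\beta(q)<w^+\,\overline w^{\,\infty}.
\]
Since all shifts of $\alpha$ are $\ge\overline\alpha$, the sequence $\alpha$ starts with $w^+\,\overline w^{\,i}\,\overline{w^+}$ for some $i\ge0$. Let $N'$ be the length of this word. As $\overline{w^+}$ does not occur in $X_{p(q)}$, we have $N\le N'$. If $N<N'$, then $\alpha_1\cdots\alpha_N$ is a prefix of $w^+\overline w^{\,\infty}$, contradicting $\beta(q)<w^+\overline w^{\,\infty}$. So $N=N'$ and $\beta(q)=w^+\,\overline w^{\,i+1}0^\infty$.
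\end{proof}

In both cases of Theorem \ref{t16} we have $w^\infty=\alpha(q_0)$ with $q_0\in\uuu\setminus\uu$. In case (i) this is because $w^\infty$ avoids $000$, $111$ and $0010$, and contains $1101$ only at the beginning of each period. By Proposition \ref{p21} (iii), $q=q_2\in\vv\setminus\uu$ and $X_{p(q)}\subset X_{q_0}$. It remains to show that $q\notin\ee_2$.

\begin{proof}[Proof of Theorem \ref{t16} (i)]
We have $q<q_T$, and $q\to q_T$ as $r\to\infty$. Recall that $q_T$ is the largest zero of $t^3-t^2-2t+1$. By Lemma \ref{l54} (i), $\sigma\alpha\in Z$. The differences of the values of two sequences of $Z$ form the set
\[
\Delta_q:=\Big\{(q-1)\sum_{i\ge1}\eta_iq^{-2i}:\ \eta_i\in\set{0,\pm1}\Big\}\subset\Big[-\frac1{q+1},\frac1{q+1}\Big].
\]
Since $q^2>3$, an element of $\Delta_q$ determines the $\eta_i$, and hence the termwise difference of the two sequences.

Assume that $q\in\ee_2$, and take the pair of Lemma \ref{l54} with $\eps<1/N$. Then $t_k\in\Delta_q$. For $1\le n\le k-2$ we have $y_n\le(0(01)^\infty)_q<b$, so that $t_n>0$. Also $t_n<1$, because either $x_n<1$ or $d_1\cdots d_n=1^n$. Hence
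\begin{equation}\label{81}
c_n=\alpha_n\qtq{and}t_n=a_n\qtq{for}1\le n\le k-2.
\end{equation}

\emph{The case $l=1$.} Then $k$ is odd, and $k\ge3$ because $q-1\notin\Delta_q$. Both $c_{k-1}c_k$ and $\alpha_{k-1}\alpha_k$ are $01$ or $10$, so $t_k-a_k\in\set{0,\pm(q-1)}$. Since $a_k\ge1/(q^2-1)>1/(q+1)$, we must have
\[
t_k=a_k-(q-1)=a_k-a_1.
\]
Therefore $\sigma^kd=\sigma^k\alpha-\sigma\alpha$. This sequence has period $N$, so it vanishes, and $N$ divides $k-1$. By \eqref{81}, $\sigma c$ contains $\overline{w^+}$. This is impossible, since $\sigma c\in X_{p(q)}\subset X_{q_0}$.

\emph{The case $l=2$.} Then $k$ is even. As $\alpha$ starts with $11(01)^r00$, \eqref{81} forces $k\le2r+4$. Put $g_2:=a_2=q^2-q-1$ and $g_{n+2}:=q^2g_n-1$. These numbers decrease because $g_2<1/(q^2-1)$, and $g_n=a_n$ for even $n\le2r+2$. By \eqref{81}, $t_k=g_k$ or $t_k=g_k-(q-1)$. The second value is excluded, because
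\[
g_k-(q-1)\le q^2-2q<-\frac1{q+1}.
\]
For $k\le2r$ the first value is excluded too, because
\[
g_k=\frac{1+a_{k+2}}{q^2}\ge\frac1{q^2(q-1)}>\frac1{q+1}.
\]
So $a_{2r+2}$ or $q^2a_{2r+2}-1$ belongs to $\Delta_q$. Note that $\sigma^{2r+2}\alpha$ starts with $(0011)^r$.

\emph{The case $l\ge3$.} As $\alpha$ starts with $110$, \eqref{81} gives $k=l\in\set{3,4}$. We have $t_3=q^3-q^2-q-1<0$, so $k=4$ would give $t_4<-1$. Hence $q^3-q^2-q-1\in\Delta_q$.

Suppose now that $q\in\ee_2$ for infinitely many $r$. By compactness, for $q=q_T$ one of the numbers
\[
\zeta_1=q^3-q^2-q-1,\qquad\zeta_2=((0011)^\infty)_q=\frac{q+1}{q^4-1},\qquad\zeta_3=q^2\zeta_2-1
\]
belongs to $\Delta_q$. But if $\zeta\in\Delta_q$, then the orbit of $|\zeta|/(q-1)$ under $\tau\mapsto\|q^2\tau\|$ never exceeds $1/(q^2-1)=0.4450\ldots$. For $q_T=1.8019377358\ldots$ the three orbits begin as follows, to four decimals:
\begin{align*}
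\zeta_1:&\quad0.2470,\ 0.1981,\ 0.3569,\ 0.1588,\ 0.4843;\\
\zeta_2:&\quad0.3661,\ 0.1888,\ 0.3869,\ 0.2562,\ 0.1681,\ 0.4543;\\
\zeta_3:&\quad0.0582,\ 0.1888,\ 0.3869,\ 0.2562,\ 0.1681,\ 0.4543.
\end{align*}
The last entry of each row gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t16} (ii)]
Put $e:=M-a$, so that $\beta(q)=(a+1)\,e\,(e-1)\,(a+1)\,0^\infty$ and $X_{q_0}=\set{e,\ldots,a}^\infty$. Dividing the equation of $q$ by $q+1$, we see that $q\in(a+1,a+2)$ is a zero of
\[
Q(t):=t^3-(a+2)t^2+(a+2-e)t-(a+1).
\]
The other two zeros have sum in $(0,1)$ and product in $(1/2,1)$. So they are non-real and lie inside the unit circle, and $Q$ is irreducible.

For any pair, the $t_n$ are algebraic integers of $\mathbb Q(q)$ whose conjugates are bounded in terms of $q$ and $M$. They therefore belong to a fixed finite set. Hence there is an $L$, independent of the pair, such that $t_n\ne0$ implies $d_{n+1}\cdots d_{n+L}\ne0^L$.

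Assume that $q\in\ee_2$, and take an $\eps$-pair with $\eps<1/L$. Then there is a first $n$ with $t_n=0$. We have $d_n\ne0$, and $Q$ divides $t^n-d_1t^{n-1}-\cdots-d_n$. Thus $n\ge3$ and $|d_n|\ge a+1$.

If $y_{n-1}>b$, then $e\le c'_n\le a$ by property (b). If $y_{n-1}\le b$, then $c'_n\le qb<e+1$, because $b<e/(q-1)$. So $c'_n\le a$ in either case, and by symmetry $c_n\ge e$. This leaves only $d_n\ge a+1$, which requires $c_n>a$ and $c'_n<e$. Then $x_{n-1}\ge1$ and $y_{n-1}\le b$. By \eqref{21}, $d_1=d_2=M$ and
\[
q^2-Mq-M=t_2\ge1-b>0.
\]
This contradicts $\beta(q)<MM0^\infty$.
\end{proof}

\section{Comments and examples related to Theorems \ref{t15} and \ref{t16}}\label{s9}

In the simplest counterexample the loss of dimension can be computed.

\begin{example}
Let $M=3$ and $\beta(q)=3103\,0^\infty$, so that $q^3-4q^2+3q-3=0$ and $q\approx3.3744$. We claim that
\[
\dim\uu_q^2=\frac{\log2}{3\log q}=\frac13\dim\uu_q.
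\]
The set $X_q\setminus\set{1,2}^\infty$ is countable \cite{DK}. Discarding countably many pairs and using Lemma \ref{l53}, we may assume that $\sigma c\in\set{1,2}^\infty$ and that the tails of $c'$ in $X_q$ lie in $\set{1,2}^\infty$. Then $-0.43<t_n<0.85$ for $n\ge1$, which forces
\[
t_1\approx0.374,\qquad t_2\approx0.263,\qquad t_3\approx-0.111.
\]
Now $y_3>x_3>b$, so $|t_n|<0.43$ for $n\ge3$. All further terms of $d$ are thus forced, and $t_4=-t_1$. Hence $d=3\,(1,1,0,-1,-1,0)^\infty$.

Conversely, any $z,z'\in\set{1,2}^\infty$ with $z-z'=\sigma d$ give a pair $(3z,0z')$. Exactly every third digit of $z$ is free, and the claim follows.
\end{example}

The next example shows that for $M\ge8$ the bound $1+2M/3$ in Theorem \ref{t15} (ii) cannot be replaced by $4+2M/3$.

\begin{example}
Let $a:=\lceil(2M+2)/3\rceil$ and $e:=M-a$, so that $e\ge2$ and $a\ge2e+2$. Let $q\in(a+1,a+2)$ be the base $q_2$ of Proposition \ref{p21} (iii) for $w=(a+1)(e+1)$:
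\[
\beta(q)=(a+1)(e+2)\,(e-1)(a-1)\,(e-1)(a-2)\,(a+1)(e+2)\,0^\infty.
\]
It is not of the form \eqref{11}, since those bases either belong to $\uuu$ or are of the type $q_1$ \cite[Lemma 9.4]{ZLK}.

The sequence $d:=10^\infty+\beta(q)-0\beta(q)$ has value $1$. Moreover $d_1=a+2\le M$, $|d_i|\le a-e$ for $i\ge2$, and $d_i=0$ for $i>9$. Hence $d=(a+2)z-0z'$ for some $z,z'\in\set{e,\ldots,a}^\infty\subset X_{p(q)}$. The number
\[
(0\,(a+2)\,z)_q=(1\,0\,z')_q
\]
has exactly two expansions, and they eventually coincide. By Theorem \ref{t14} (ii), $q\in\ee_2$.
\end{example}

\begin{remark}
We have not settled the following points:
\begin{enumerate}[\upshape (i)]
\item the question of \cite{ZLK} for $M=2$;
\item the optimal threshold in Theorem \ref{t11} for $M\ne1,3$;
\item a sufficient condition matching Theorem \ref{t14} (i) when $q<q_T$ or $q\in\uu$;
\item an explicit list of the bases of $\ee\cap(\vv\setminus\uu)$ above $1+2M/3$.
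\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABBK} R. Alcaraz Barrera, S. Baker, D. Kong, \emph{Entropy, topological transitivity, and dimensional properties of unique $q$-expansions}, Trans. Amer. Math. Soc. 371 (2019), 3209--3258.

\bibitem{ABK} P. Allaart, S. Baker, D. Kong, \emph{Bifurcation sets arising from non-integer base expansions}, J. Fractal Geom. 6 (2019); arXiv:1706.05190.

\bibitem{AK} P. Allaart, D. Kong, \emph{On the continuity of the Hausdorff dimension of the univoque set}, Adv. Math. 354 (2019); arXiv:1804.02879.

\bibitem{BB} S. Baker, G. Bender, \emph{On finitely many base $q$ expansions}, arXiv:2501.09582.

\bibitem{BK} S. Baker, D. Kong, \emph{Unique expansions and intersections of Cantor sets}, Nonlinearity 30 (2017); arXiv:1604.00858.

\bibitem{BZ} S. Baker, Y. Zou, \emph{Metric results for numbers with multiple $q$-expansions}, J. Fractal Geom. 10 (2023), 243--266.

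\bibitem{DK} M. de Vries, V. Komornik, \emph{Unique expansions of real numbers}, Adv. Math. 221 (2009), 390--427.

\bibitem{DKL} M. de Vries, V. Komornik, P. Loreti, \emph{Topology of the set of univoque bases}, Topology Appl. 205 (2016), 117--137.

\bibitem{F} H. Furstenberg, \emph{Intersections of Cantor sets and transversality of semigroups}, in: Problems in Analysis, Princeton Univ. Press, 1970, 41--59.

\bibitem{KKL} V. Komornik, D. Kong, W. Li, \emph{Hausdorff dimension of univoque sets and Devil's staircase}, Adv. Math. 305 (2017), 165--196.

\bibitem{LM} D. Lind, B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge Univ. Press, 1995.

\bibitem{MT} J. Milnor, W. Thurston, \emph{On iterated maps of the interval}, in: Dynamical Systems, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem{S} N. Sidorov, \emph{Expansions in non-integer bases: lower, middle and top orders}, J. Number Theory 129 (2009), 741--754.

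\bibitem{SX} K. Simon, J.-C. Xiao, \emph{Coding multiplicity in self-similar sets on the line}, arXiv:2610.18392.

\bibitem{ZLK} Y. Zou, J. Lu, V. Komornik, \emph{Univoque graphs and multiple expansions}, arXiv:1911.03383 (statements are numbered as in the version of November 2019).

\end{thebibliography}
\end{document}
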